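\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\xa}{\mathbf{x}^{\mathbf{a}}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Generic hypersurfaces]{Minimal $h$-Functions and Hilbert--Kunz Multiplicities of Generic Hypersurfaces}
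\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $h$-function, the Hilbert--Kunz multiplicity and the $F$-threshold of a generic hypersurface singularity of sufficiently large multiplicity, in every dimension and every positive characteristic. All three take the least values permitted by the lower bounds of Buchweitz--Chen and Ma--Zuo. Buchweitz and Chen had shown that their bound is attained in dimensions two and three. Our result follows from a Lefschetz theorem in positive characteristic: multiplication by a generic form of large degree has maximal rank on every monomial complete intersection, outside a bounded number of degrees. The proof combines an $abc$ inequality on the generic plane curve with a chain of such curves. We also show that the bound is never attained in small degree, and we give an application to tight closure on very general hypersurface sections.

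\smallskip
\noindent\emph{Keywords.} Hilbert--Kunz multiplicity, $h$-function, $F$-threshold, generic hypersurface, Lefschetz property.

\noindent\emph{MSC 2020.} 13D40, 13A35, 13E10, 14J70.
\end{abstract}

\maketitle

\section{Introduction}

Lower bounds for Hilbert--Kunz multiplicities are much easier to obtain than exact values. Many of the known bounds come from a count of volumes, and it is natural to ask whether any singularity is as mild as this count allows. We show that a generic hypersurface of large multiplicity is, whatever the dimension and the characteristic.

All rings are Noetherian of characteristic $p>0$, and $q$ denotes a power of $p$. Let $(R,\m)$ be a local ring of dimension $n$, and let $I,J$ be $\m$-primary ideals. The Hilbert--Kunz multiplicity and the $F$-threshold \cite{DNP} are
$$e_{HK}(R)=\lim_{q\to\infty}\frac{\lambda(R/\m^{[q]})}{q^n},\qquad c^J(I)=\lim_{q\to\infty}\frac{\max\{l: I^l\nsubseteq J^{[q]}\}}{q}.$$
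Both are related to the following function, introduced by Taylor \cite{Tay} and studied further by Meng and Mukhopadhyay \cite{MM}.

\begin{definition}
The $h$-function of $(I,J)$ is
$$h_s(I,J)=\lim_{q\to\infty}\frac{\lambda\big(R/(I^{\lceil sq\rceil}+J^{[q]})\big)}{q^n},\qquad s>0.$$
\end{definition}

Let $\HH_s(n)$ be the volume of $\{t\in[0,1]^n: t_1+\dots+t_n\le s\}$, and write $t_+=\max\{t,0\}$. Set
$$\Phi_s(n)=\HH_s(n)-\HH_{s-1}(n)=\frac1{n!}\sum_{i=0}^{n+1}(-1)^i\binom{n+1}{i}(s-i)_+^n,\qquad \tau=\frac{n+1}2,\qquad \beta_{n+1}=\Phi_\tau(n).$$
For $n=2,3,4,5$, the constant $\beta_{n+1}$ equals $\frac34,\frac23,\frac{115}{192},\frac{11}{20}$. Its reciprocal is the sharp bound for the quotient of the Milnor number by the Tjurina number in $n$ variables \cite{MZ2}.

If $R=k[[x_0,\dots,x_n]]/(F)$ has multiplicity $d$ and $n\ge2$, then
\begin{equation}\label{eq-lower}
h_s(\m,\m)\ge d\,\Phi_{\min\{s,\tau\}}(n),\qquad e_{HK}(R)\ge d\,\beta_{n+1},\qquad c^{\m}(\m)\ge\frac{n+1}2 .
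\end{equation}
The second inequality is due to Buchweitz and Chen \cite{BC}; see also Watanabe and Yoshida \cite{WY}. For the other two, in much greater generality, see Ma and Zuo \cite[Theorems 3.7 and 4.1]{MZ}.

Buchweitz and Chen proved that the value $d\beta_{n+1}$ is attained for $n=2,3$ and every $d\ge2$. Their examples are plane curves, the quadric surface and Cayley's cubic surface. To our knowledge, no hypersurface attaining it was known for any $n\ge4$. Ma and Zuo proved that the bound $(n+1)/2$ is never attained by an $\m$-primary ideal with at most $n+1$ generators in a regular local ring of dimension $n\ge3$. Their example of equality in a singular ring is the three-dimensional quadric cone \cite[Remark 4.2]{MZ}.

We call a form \emph{generic} if its coefficients are algebraically independent over $\F_p$. Over an uncountable field, this excludes countably many proper closed subsets of the space of forms. Let $\DD_n$ be the set of positive integers that are sums of products of $n-1$ integers $\ge2$. It contains every positive multiple of $2^{n-1}$ and every $d>3^n-2^{n+1}$ (Lemma \ref{lem-semigroup}). Our main result says that all three inequalities in \eqref{eq-lower} are generically equalities.

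\begin{theorem}\label{intro-main}\textup{(Theorem \ref{thm-main})}
Let $k$ be a field of characteristic $p>0$, let $n\ge2$, and let $d\in\DD_n$. Suppose that the initial form of $F\in k[[x_0,\dots,x_n]]$ is a generic form of degree $d$, and put $R=k[[x_0,\dots,x_n]]/(F)$. Then
$$h_s(\m,\m)=d\,\Phi_{\min\{s,\tau\}}(n)\ \text{ for all }s>0,\qquad e_{HK}(R)=d\,\beta_{n+1},\qquad c^{\m}(\m)=\frac{n+1}2 .$$
More precisely, $\lambda(R/\m^{[q]})=d\,\beta_{n+1}q^n+O(q^{n-2})$.
\end{theorem}

Thus, for all large $d$, the least Hilbert--Kunz multiplicity of an $n$-dimensional hypersurface singularity of multiplicity $d$ is exactly $d\beta_{n+1}$. In particular, it is rational and independent of $p$.

Theorem \ref{intro-main} comes from a statement about arbitrary powers of the variables. For positive integers $a_0,\dots,a_n$, write $|\ba|=a_0+\dots+a_n$, and let $\xa$ denote the sequence $x_0^{a_0},\dots,x_n^{a_n}$.

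\begin{theorem}\label{intro-lef}\textup{(Theorem \ref{thm-lef})}
Let $n\ge2$ and $d\in\DD_n$, and let $f\in k[x_0,\dots,x_n]$ be a generic form of degree $d$. There is a constant $C=C(n,d,p)$ with the following property. For every $\ba$, multiplication by $f$ on $\Theta=k[x_0,\dots,x_n]/(\xa)$ maps $\Theta_{j-d}$ onto $\Theta_j$ if $j>|\ba|/2+C$, and maps it injectively if $j<|\ba|/2-C$.
\end{theorem}

In characteristic zero, a power of $x_0+\dots+x_n$ has maximal rank in all degrees, by the theorem of Stanley \cite{Sta} and J.~Watanabe \cite{Wat}. In characteristic $p$ it can fail to have maximal rank in a range of degrees proportional to $|\ba|$. This failure underlies the dependence on $p$ of the Hilbert--Kunz multiplicities of diagonal hypersurfaces \cite{HM}, and the characteristic zero behaviour reappears for them in the limit $p\to\infty$ \cite{GM}. Theorem \ref{intro-lef} recovers it, up to a bounded error, for each fixed $p$.

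Some hypothesis on the degree is necessary.

\begin{theorem}\label{intro-small}\textup{(Propositions \ref{prop-even} and \ref{prop-small})}
If $1\le d\le n-2$, then $e_{HK}(R)>d\beta_{n+1}$ for the hypersurface defined by any nonzero form of degree $d$. On the other hand, if $n\ge4$, the conclusions of Theorem \ref{intro-main} also hold for $d\in2\DD_{\lfloor n/2\rfloor}$. In particular, they hold for $n=4,5$ and all even $d\ge4$.
\end{theorem}

\begin{remark}
In each dimension $n\ge4$, finitely many degrees $d\ge n-1$ remain open. We also do not decide whether the Hilbert--Kunz \emph{function} of the generic hypersurface is exactly the minimal one of \cite{BC}. We determine it only up to $O(q^{n-2})$.
\end{remark}

As a further application, the $F$-threshold bound of Ma and Zuo is attained on very general hypersurface sections of any projective variety of dimension at least three (Corollary \ref{cor-section}).

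The proof has three steps.
\begin{enumerate}
\item We prove an $abc$ inequality on the generic plane curve of degree at least two. The use of Mason's theorem to bound syzygy gaps is due to Monsky \cite{Mon}. We also differentiate with respect to the coefficients of the curve, as in the Grauert--M\"ulich and Flenner restriction theorems \cite{Fle}. This removes the error term that Frobenius would otherwise amplify.
\item We link $n-1$ plane curves into a chain, and add one variable at a time by decomposing modules into Jordan blocks. This follows the Clebsch--Gordan proof of the Stanley--Watanabe theorem and the calculus of Han and Monsky \cite{HM}, with their line $z=x+y$ replaced by a generic curve.
\item We project the chain onto a hypersurface and conclude by semicontinuity.
\end{enumerate}

\section{Top degrees, duality and support}

Let $n\ge2$ and $S=k[x_0,\dots,x_n]$, with homogeneous maximal ideal $\m$. For a graded module $M$, put $\tp M=\sup\{j:M_j\ne0\}$, with $\tp0=-\infty$. When $\ba$ is understood, we write
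$$\Theta=S/(\xa),\qquad \theta_j=\dim_k\Theta_j,\qquad \sigma=|\ba|-n-1 .$$
The ring $\Theta$ is Artinian Gorenstein with socle in degree $\sigma$.

\begin{lemma}\label{lem-dual}
Let $f\in S$ be a form of degree $d$.
\begin{enumerate}
\item\label{it-dual} $\dim_k(0:_\Theta f)_i=\dim_k(\Theta/f\Theta)_{\sigma-i}$ for all $i$.
\item\label{it-count} For every integer $l$,
$$\sum_{j\le l}\dim_k(\Theta/f\Theta)_j=\theta_l+\theta_{l-1}+\dots+\theta_{l-d+1}+\sum_{j\le l-d}\dim_k(0:_\Theta f)_j .$$
\item\label{it-generic} Suppose that $f$ is generic, and let $g$ be a form of degree $d$ over any field of characteristic $p$. For all $i$ and $t\ge1$, the rank of $f^t$ on $\Theta_i$ is at least the rank of $g^t$ on the corresponding space.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Under the perfect pairing $\Theta_i\times\Theta_{\sigma-i}\to\Theta_\sigma$, the orthogonal complement of $(f\Theta)_{\sigma-i}$ is $(0:_\Theta f)_i$.

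(ii) Sum the equalities $\dim_k(\Theta/f\Theta)_j=\theta_j-\theta_{j-d}+\dim_k(0:_\Theta f)_{j-d}$.

(iii) In the monomial bases, the minors of this map are polynomials over $\F_p$ in the coefficients of the form. A minor that does not vanish at $g$ does not vanish at $f$.
\end{proof}

The next lemma transfers bounds on top degrees between modules. Its proof is the d\'evissage familiar from Gruson's theorem on faithful modules.

\begin{lemma}\label{lem-support}
Let $T,W$ be finitely generated graded $S$-modules with $\Supp W\subseteq\Supp T$. There is a constant $C$ such that
$$\tp(W/IW)\le\tp(T/IT)+C$$
for every homogeneous ideal $I$ of $S$.
\end{lemma}

\begin{proof}
Call a finitely generated graded module \emph{controlled} if it satisfies the conclusion. Then $T$ and $0$ are controlled, and so are shifts of controlled modules. If $W'\to W\to W''\to0$ is exact and $W',W''$ are controlled, then so is $W$, because tensoring with $S/I$ is right exact.

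Suppose that some module supported in $\Supp T$ is not controlled, and choose one with minimal support. Passing to a factor of a graded prime filtration, we may assume that it is $W=S/\p$, where $\p\in\Supp T$ is homogeneous. By Nakayama's lemma, $T/\p T$ has positive rank over the domain $W$. Hence there is a nonzero homogeneous map $T(-t)\to W$ for some $t$. Its cokernel has smaller support than $W$, so it is controlled. Therefore $W$ is controlled, a contradiction.
\end{proof}

The function $s\mapsto\Phi_s(n)$ is the density of a sum of $n+1$ independent uniform variables on $[0,1]$. It is symmetric about $\tau$ and strictly increasing on $[0,\tau]$; see \cite[Lemmas 3.8 and 3.9]{MZ}. Since $n\ge2$, its derivative is Lipschitz.

\begin{lemma}\label{lem-theta}
Let $\ba=(q,\dots,q)$, and let $j=j(q)$ be integers.
\begin{enumerate}
\item If $j/q\to s$, then $\theta_j/q^n\to\Phi_s(n)$.
\item If $|j-\tau q|$ is bounded, then $\theta_j=\beta_{n+1}q^n+O(q^{n-2})$.
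\end{enumerate}
\end{lemma}

\begin{proof}
For $l\ge-n$ we have $\dim_kS_l=(l+1)\cdots(l+n)/n!$. The roots of this polynomial are symmetric about $-\tau$. Hence, for all integers $l$,
$$\dim_kS_l=\frac{(l+\tau)_+^n}{n!}+O\big((1+|l|)^{n-2}\big).$$
By the Koszul resolution, $\theta_j=\sum_i(-1)^i\binom{n+1}i\dim_kS_{j-iq}$. So, for $j=O(q)$,
$$\theta_j=q^n\,\Phi_{(j+\tau)/q}(n)+O(q^{n-2}).$$
This proves (i). It also proves (ii), since the derivative of $\Phi_s(n)$ is Lipschitz and vanishes at $s=\tau$.
\end{proof}

\begin{lemma}\label{lem-semigroup}
Every integer $d>3^n-2^{n+1}$ belongs to $\DD_n$.
\end{lemma}

\begin{proof}
We use induction on $n$, starting from $\DD_2=\{2,3,4,\dots\}$. For $n\ge3$, choose $\epsilon\in\{0,1\}$ with $d\equiv\epsilon\pmod2$. Then $d'=(d-\epsilon3^{n-1})/2>3^{n-1}-2^n$, so $d'\in\DD_{n-1}$. Hence $d=2d'+\epsilon3^{n-1}\in\DD_n$.
\end{proof}

\section{A Lefschetz theorem for generic forms}

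We begin with plane curves. Fix $\delta\ge2$. Let $c_\mu$ be indeterminates, indexed by the monomials $\mu$ of degree $\delta$ in $z_1,z_2,z_3$. Put
$$G=\sum_\mu c_\mu\mu,\qquad K=\F_p(c_\mu),\qquad B=K[z_1,z_2,z_3]/(G).$$
We grade $B$ by the degree in the $z_i$, so that $B_0=K$. Since $\delta\ge2$, the elements $z_1,z_2,z_3$ form a $K$-basis of $B_1$.

\begin{lemma}\label{lem-ufd}
The ring $B$ is factorial, and $z_1,z_2,z_3$ are pairwise non-associate prime elements. The fraction field $E$ of $B$ is a finitely generated purely transcendental extension of $\F_p$.
\end{lemma}

\begin{proof}
Let $\mathcal B=\F_p[c_\mu][z_1,z_2,z_3]/(G)$. The polynomials $G$ and $G|_{z_i=0}$ are linear forms in the $c_\mu$ with coprime coefficients, so they are irreducible. Thus $\mathcal B$ is a domain, and each $z_i$ is prime in it. After inverting $z_1$, the equation $G=0$ eliminates the coefficient of $z_1^\delta$. So $\mathcal B[1/z_1]$ is a localization of a polynomial ring over $\F_p$, and $\mathcal B$ is factorial by Nagata's criterion.

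The ring $B$ is a localization of $\mathcal B$, and its group of units is $K^\times$. The assertions follow.
\end{proof}

Let $v_i$ be the $z_i$-adic valuation on $B$.

\begin{proposition}\label{prop-abc}
Let $A_1,A_2,A_3\in B$ be nonzero homogeneous elements of the same degree $D$, with $A_1+A_2+A_3=0$. Then
$$2D\ge v_1(A_1)+v_2(A_2)+v_3(A_3).$$
\end{proposition}

\begin{proof}
Take a counterexample with $D$ minimal, and put $a_i=v_i(A_i)$. Then $D>0$ and $2D+1\le a_1+a_2+a_3$.

A prime element dividing two of the $A_i$ divides all three, and it is homogeneous of positive degree. Dividing by it would lower $2D$ by at least $2$ and $a_1+a_2+a_3$ by at most $1$. By minimality, the $A_i$ are therefore pairwise coprime.

Next, $\rho=A_2/A_1$ is not a $p$-th power in $E$. Otherwise, factoriality gives $A_1=uP_1^p$ and $A_2=uP_2^p$, with $u\in K^\times$ and $P_1,P_2$ homogeneous of degree $D/p$. Then $A_3=uP_3^p$, where $P_3=-P_1-P_2$. The triple $(P_1,P_2,P_3)$ would be a counterexample of smaller degree.

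We now show that every derivation of $E$ kills $\rho$. Since $\F_p$ is perfect, this forces $\rho\in E^p$, a contradiction. For $1\le i,j\le3$ and a monomial $w$ of degree $\delta-1$, consider
$$\partial_i=z_i\frac{\partial}{\partial z_i}-\sum_\mu(\deg_{z_i}\mu)\,c_\mu\frac{\partial}{\partial c_\mu},\qquad
\partial^w_{ij}=z_i\frac{\partial}{\partial c_{z_jw}}-z_j\frac{\partial}{\partial c_{z_iw}} .$$
These operators kill $G$, so they induce derivations of $B$. They are homogeneous of degrees $0$ and $1$, respectively. Each of them preserves the ideals $(z_1),(z_2),(z_3)$, and hence also their powers.

These derivations span the $E$-vector space of all derivations of $E$. Indeed, given a derivation $\partial$, we may subtract a combination of the $\partial_i$ and assume that it kills $z_1,z_2,z_3$. It is then determined by the vector $(\mu\,\partial c_\mu)_\mu$, whose entries sum to zero because $G=0$. The vector attached to $\partial^w_{ij}$ is $z_iz_jw(\mathbf e_{z_jw}-\mathbf e_{z_iw})$, where $(\mathbf e_\mu)$ is the standard basis. Any two monomials of degree $\delta$ are connected by moves $z_iw\mapsto z_jw$, so these vectors span all vectors with sum zero.

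For one of the derivations $\partial$ displayed above, set
$$W(\partial)=A_1^2\,\partial\rho=A_1\partial A_2-A_2\partial A_1=A_2\partial A_3-A_3\partial A_2 .$$
Both $A_i$ and $\partial A_i$ are divisible by $z_i^{a_i}$. So $W(\partial)$ is divisible by $z_1^{a_1}z_2^{a_2}z_3^{a_3}$, by Lemma \ref{lem-ufd}.

The element $W(\partial_i)$ has degree $2D<a_1+a_2+a_3$, so it is zero. The element $W(\partial^w_{ij})$ has degree $2D+1\le a_1+a_2+a_3$, so
$$W(\partial_{ij}^w)=\gamma^w_{ij}\,z_1^{a_1}z_2^{a_2}z_3^{a_3}\qquad\text{for some }\gamma^w_{ij}\in K.$$
The identity $z_3\partial^w_{12}+z_1\partial^w_{23}+z_2\partial^w_{31}=0$ now gives
$$\gamma^w_{12}z_3+\gamma^w_{23}z_1+\gamma^w_{31}z_2=0\quad\text{in }B.$$
Since $z_1,z_2,z_3$ are linearly independent over $K$, all the $\gamma^w_{ij}$ vanish. Thus every derivation of $E$ kills $\rho$.
\end{proof}

\begin{remark}
The hypothesis $\delta\ge2$ is needed. On the line $z_1+z_2+z_3=0$, the relation $z_1^q+z_2^q+z_3^q=0$ violates the inequality by $q$.
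\end{remark}

\begin{corollary}\label{cor-curve}
Let $G\in L[z_1,z_2,z_3]$ be a generic form of degree $\delta\ge2$, over a field $L$ of characteristic $p$. For all positive integers $a_1,a_2,a_3$,
$$\tp\frac{L[z_1,z_2,z_3]}{(G,z_1^{a_1},z_2^{a_2},z_3^{a_3})}\le\frac{a_1+a_2+a_3}2+\delta-3 .$$
\end{corollary}

\begin{proof}
Hilbert functions do not change under field extension, so we may take $L=K$. Suppose that the quotient is nonzero in degree $j$. By Lemma \ref{lem-dual}\ref{it-dual}, there is a form $u\notin(z_1^{a_1},z_2^{a_2},z_3^{a_3})$ of degree $a_1+a_2+a_3-3-j$ such that
$$uG=h_1z_1^{a_1}+h_2z_2^{a_2}+h_3z_3^{a_3}$$
for some forms $h_i$.

No $h_i$ is divisible by $G$. For instance, if $h_3=hG$, then $(u-hz_3^{a_3})G\in(z_1^{a_1},z_2^{a_2})$. Since $z_1^{a_1},z_2^{a_2},G$ is a regular sequence, this would put $u$ in $(z_1^{a_1},z_2^{a_2},z_3^{a_3})$.

Hence Proposition \ref{prop-abc} applies to the images of the $h_iz_i^{a_i}$ in $B$. It gives $2(a_1+a_2+a_3-3-j+\delta)\ge a_1+a_2+a_3$, as required.
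\end{proof}

It is essential that one curve works for all three exponents at once. This allows us to iterate. Let $\delta_1,\dots,\delta_{n-1}\ge2$, and let $G_i$ be a generic ternary form of degree $\delta_i$ over a field $L$ of characteristic $p$. Define standard graded algebras by
$$T^{(0)}=L[x_0],\quad y_0=x_0,\qquad T^{(i)}=T^{(i-1)}[x_i,y_i]\big/\big(G_i(y_{i-1},x_i,y_i)\big)\quad(1\le i\le n-1).$$
The coefficient of $y_i^{\delta_i}$ in $G_i$ is nonzero. So $T^{(i)}$ is a graded free module of rank $\delta_1\cdots\delta_i$ over $L[x_0,\dots,x_i]$.

\begin{lemma}\label{lem-chain}
Put $\kappa_i=-1+\sum_{l=1}^i(\delta_l-2)$. For $0\le i\le n-1$ and all positive integers $a_0,\dots,a_i,b$,
$$\tp\frac{T^{(i)}}{(x_0^{a_0},\dots,x_i^{a_i},y_i^b)}\le\frac{a_0+\dots+a_i+b}2+\kappa_i .$$
\end{lemma}

\begin{proof}
For $i=0$, the left side is $\min\{a_0,b\}-1$. Let $i\ge1$, and write $y=y_{i-1}$ and $\alpha=a_0+\dots+a_{i-1}$. The module $M=T^{(i-1)}/(x_0^{a_0},\dots,x_{i-1}^{a_{i-1}})$ has finite length. As a graded $L[y]$-module, it therefore decomposes as
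$$M\cong\bigoplus_\nu\big(L[y]/(y^{b_\nu})\big)(-s_\nu).$$
The summand with index $\nu$ is also a summand of $M/y^{b_\nu}M$. The induction hypothesis, with $b=b_\nu$, gives $s_\nu+b_\nu-1\le(\alpha+b_\nu)/2+\kappa_{i-1}$. That is,
\begin{equation}\label{eq-centre}
s_\nu+\frac{b_\nu}2\le\frac\alpha2+\kappa_{i-1}+1 .
\end{equation}
The module in the statement is
$$M\otimes_{L[y]}\frac{L[y,x_i,y_i]}{(G_i,x_i^{a_i},y_i^b)}\cong\bigoplus_\nu\frac{L[y,x_i,y_i]}{(G_i,y^{b_\nu},x_i^{a_i},y_i^b)}(-s_\nu).$$
By Corollary \ref{cor-curve} and \eqref{eq-centre}, the top degree of each summand is at most
$$s_\nu+\frac{b_\nu+a_i+b}2+\delta_i-3\le\frac{\alpha+a_i+b}2+\kappa_{i-1}+\delta_i-2 .$$
Since $\kappa_{i-1}+\delta_i-2=\kappa_i$, this completes the induction.
\end{proof}

\begin{theorem}\label{thm-lef}
Let $d\in\DD_n$, and let $f\in S$ be a generic form of degree $d$. There is a constant $C=C(n,d,p)$ such that, for every $\ba$,
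$$\tp(\Theta/f\Theta)\le\frac{|\ba|}2+C,\qquad (0:_\Theta f)_i=0\quad\text{for }i<\frac{|\ba|}2-n-1-C .$$
\end{theorem}

\begin{proof}
The second assertion follows from the first by Lemma \ref{lem-dual}\ref{it-dual}. By Lemma \ref{lem-dual}\ref{it-generic}, it suffices to prove the first for a single form $g$ of degree $d$, over one field of characteristic $p$. Take $L=\F_p(t_1,t_2,\dots)$ and $S'=L[x_0,\dots,x_n]$.

Suppose first that $d=\delta_1\cdots\delta_{n-1}$. Let $T=T^{(n-1)}$, regarded as a graded $S'$-module on which $x_n$ acts as $y_{n-1}$. Lemma \ref{lem-chain} gives
\begin{equation}\label{eq-T}
\tp\big(T/(\xa)T\big)\le\frac{|\ba|}2+\kappa\qquad\text{for all }\ba,
\end{equation}
with $\kappa=\kappa_{n-1}$. Let $\Lambda$ be the matrix of multiplication by $y_{n-1}$ in a homogeneous basis of $T$ over $L[x_0,\dots,x_{n-1}]$. Then $g=\det(x_n-\Lambda)$ is a nonzero form of degree $d$. As an $S'$-module, $T$ is the cokernel of the square matrix $x_n-\Lambda$. Hence $\Supp T=V(g)$.

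In general, $d$ is a sum of such products. Let $T$ be the direct sum of the corresponding modules, and let $g$ be the product of the corresponding forms. Again $\deg g=d$ and $\Supp T=V(g)$, and \eqref{eq-T} holds for a suitable $\kappa$.

Now apply Lemma \ref{lem-support} to $T$ and $W=S'/(g)$. Together with \eqref{eq-T}, it gives a constant $C$ such that $\tp\big(S'/(g,\xa)\big)\le|\ba|/2+C$ for all $\ba$.
\end{proof}

Theorem \ref{intro-lef} follows after enlarging $C$.

\section{Applications}

\subsection{The $h$-function of a generic hypersurface}

In this subsection and the next, $\ba=(q,\dots,q)$. Thus $\Theta=S/\m^{[q]}$ and $|\ba|/2=\tau q$.

\begin{proposition}\label{prop-h}
Let $f\in S$ be a form of degree $d\ge1$. Suppose that there is a constant $C$ with
\begin{equation}\label{eq-star}
\tp\big(S/((f)+\m^{[q]})\big)\le\tau q+C\qquad\text{for all }q.
\end{equation}
Let $F$ be a power series with initial form $f$, and put $R=k[[x_0,\dots,x_n]]/(F)$. Then
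$$h_s(\m,\m)=d\,\Phi_{\min\{s,\tau\}}(n),\qquad \lambda(R/\m^{[q]})=d\,\beta_{n+1}q^n+O(q^{n-2}),\qquad c^\m(\m)=\tau .$$
\end{proposition}

\begin{proof}
Put $\lambda_l=\lambda\big(R/(\m^l+\m^{[q]})\big)$. For $l\ge d$,
\begin{equation}\label{eq-sandwich}
\theta_{l-1}+\dots+\theta_{l-d}\le\lambda_l\le\sum_{j<l}\dim_k(\Theta/f\Theta)_j .
\end{equation}
The first inequality holds because $\lambda_l$ is the length of the cokernel of
$$\Theta/\m^{l-d}\Theta\xrightarrow{\ F\ }\Theta/\m^l\Theta .$$
The second holds because the ideal of initial forms of $(F)+\m^{[q]}$ contains $(f)+\m^{[q]}$.

Let $l_0=\lfloor\tau q-n-1-C\rfloor$, with $q$ large. By \eqref{eq-star} and Lemma \ref{lem-dual}\ref{it-dual}, we have $(0:_\Theta f)_j=0$ for $j<l_0$. By Lemma \ref{lem-dual}\ref{it-count}, the two ends of \eqref{eq-sandwich} therefore agree for $l\le l_0$. Lemma \ref{lem-theta} now gives $h_s(\m,\m)=d\Phi_s(n)$ for $s<\tau$, and also
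$$\lambda_{l_0}=d\,\beta_{n+1}q^n+O(q^{n-2}),\qquad \dim_k(\Theta/f\Theta)_{l_0}=\theta_{l_0}-\theta_{l_0-d}=O(q^{n-2}).$$

By \eqref{eq-star}, only boundedly many components of $\Theta/f\Theta$ of degree $\ge l_0$ are nonzero. The dimension of each is at most $n+1$ times that of the preceding one. So their total dimension is $O(q^{n-2})$, and \eqref{eq-sandwich} yields
$$\lambda_l=d\,\beta_{n+1}q^n+O(q^{n-2})\qquad\text{uniformly for }l\ge l_0.$$
This proves the formula for $\lambda(R/\m^{[q]})$, and the formula for $h_s$ when $s\ge\tau$.

For $l>\tau q+C$, condition \eqref{eq-star} gives $\m^l\subseteq\m^{[q]}+\m^{l+1}$ in $R$. Thus $\m^l\subseteq\m^{[q]}$ by Nakayama's lemma, and $c^\m(\m)\le\tau$. Finally, $h_s(\m,\m)$ is constant for $s>c^\m(\m)$, whereas $\Phi_s(n)$ is strictly increasing on $[0,\tau]$. Hence $c^\m(\m)=\tau$.
\end{proof}

\begin{theorem}\label{thm-main}
Let $d\in\DD_n$. The conclusions of Proposition \ref{prop-h} hold for every power series $F$ whose initial form is a generic form of degree $d$. In particular, $e_{HK}(R)=d\beta_{n+1}$.
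\end{theorem}

\begin{proof}
Condition \eqref{eq-star} holds by Theorem \ref{thm-lef}.
\end{proof}

\begin{remark}
For these rings, $h_\tau(\m,\m)-h_{\tau-\epsilon}(\m,\m)=O(\epsilon^2)$. So the exponent $2$ in the lower bound for increments in \cite[Corollary 3.10]{MZ} cannot be lowered in any dimension.
\end{remark}

\subsection{Smaller degrees}

When all the exponents are equal, pairing the variables produces further degrees.

\begin{proposition}\label{prop-even}
Let $n\ge4$ and $m=\lfloor n/2\rfloor$. Theorem \ref{thm-main} also holds for $d=2d'$ with $d'\in\DD_m$.
\end{proposition}

\begin{proof}
Put $u_0=x_0x_1$, $u_1=x_2x_3$, and so on. The last of these is $u_m=x_{n-1}x_n$ if $n$ is odd, and $u_m=x_n^2$ if $n$ is even.

The ring $k[x,x']/(x^q,x'^q)$ is a direct sum of cyclic $k[xx']$-modules, generated by the monomials $x^s$ and $x'^s$ with $0\le s<q$. A summand generated in degree $s$ has length $b=q-s$. Similarly, $k[x]/(x^q)$ is a direct sum of cyclic $k[x^2]$-modules generated in degrees $s\in\{0,1\}$, whose lengths $b$ satisfy $s+b\le q/2+1$.

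Taking tensor products, we see that $\Theta$ is a direct sum of $k[u_0,\dots,u_m]$-modules of the form
$$\big(k[u_0,\dots,u_m]/(u_0^{b_0},\dots,u_m^{b_m})\big)(-s),\qquad \deg u_i=2,\qquad s+|\mathbf b|\le\tau q+1 .$$
Let $G$ be a generic form of degree $d'$ in $m+1$ variables, and put $g=G(u_0,\dots,u_m)$. By Theorem \ref{thm-lef}, each summand has, modulo $g$, top degree at most $s+2(|\mathbf b|/2+C)\le\tau q+1+2C$. So $g$ satisfies \eqref{eq-star}. By Lemma \ref{lem-dual}\ref{it-generic}, so does a generic form of degree $d$, and Proposition \ref{prop-h} applies.
\end{proof}

\begin{proposition}\label{prop-small}
Let $1\le d\le n-2$. For every nonzero form $f$ of degree $d$, the ring $R=k[[x_0,\dots,x_n]]/(f)$ satisfies $e_{HK}(R)>d\beta_{n+1}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-dual}\ref{it-generic}, we may assume that $f$ is generic. Fix a power $q_0$ of $p$ with $\sigma_0=(n+1)(q_0-1)\ge d$, and put $i=\lfloor(\sigma_0-d)/2\rfloor+1$. The Hilbert function of $S/\m^{[q_0]}$ is symmetric about $\sigma_0/2$ and strictly increasing up to the middle. It is therefore larger in degree $i$ than in degree $i+d$. So there is a form $u\notin\m^{[q_0]}$ of degree $i$ with $uf\in\m^{[q_0]}$. The degree $D=i+d$ of $uf$ satisfies
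$$D\le\tau q_0+\frac{d-n+1}2\le\tau q_0-\frac12 .$$

Let $q=q_0q'$, where $q'$ is a power of $p$. The form $w=u^{q'}f^{q'-1}$ has degree $Dq'-d$, and $wf\in\m^{[q]}$. If $vw\in\m^{[q]}$, then flatness of Frobenius gives
$$vf^{q'-1}\in(\m^{[q_0]}:u)^{[q']}\subseteq\m^{[q']}.$$
Hence $\dim_k(0:_\Theta f)_{Dq'-d+l}$ is at least the rank of the map $f^{q'-1}:S_l\to S/\m^{[q']}$.

We bound this rank from below by specializing $f$ to $g=x_1\cdots x_d-x_0^d$, using Lemma \ref{lem-dual}\ref{it-generic}. We have
$$g^{q'-1}=\sum_{t=0}^{q'-1}(x_1\cdots x_d)^{q'-1-t}x_0^{dt}.$$
Suppose that $dl<q'$, and let $v$ be a monomial of degree $l$ in $x_1,\dots,x_n$. The term of $vg^{q'-1}$ with $t=l$ lies outside $\m^{[q']}$. Different monomials $v$ give products with no monomial in common. So the rank is at least $\binom{l+n-1}{n-1}$.

For $0\le l<q'/(2d)$ we have $Dq'+l\le\tau q$. Apply Lemma \ref{lem-dual}\ref{it-count} in degree $\lfloor\tau q\rfloor$, together with Lemma \ref{lem-theta}. This gives
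$$\lambda(R/\m^{[q]})\ge d\,\beta_{n+1}q^n+O(q^{n-2})+\sum_{0\le l<q'/(2d)}\binom{l+n-1}{n-1}.$$
The last sum is at least $(q'/2d)^n/n!$. Therefore
$$e_{HK}(R)\ge d\,\beta_{n+1}+\frac1{n!\,(2dq_0)^n}.\qedhere$$
\end{proof}

\begin{remark}
For $n=5$, the two propositions show that $d=4$ is the smallest degree in which the value $d\beta_6$ is attained. The generic quartic in six variables has Hilbert--Kunz multiplicity $11/5$ in every characteristic.
\end{remark}

\subsection{Hypersurface sections and tight closure}

Brenner and Fischbacher-Weitz \cite{BF} obtained degree bounds for the tight closure of generic ideals in a fixed graded ring. In the last result, the ideal is fixed and the ring is a very general hypersurface section. As usual, \emph{very general} means outside a countable union of proper closed subsets.

\begin{corollary}\label{cor-section}
Let $A$ be a standard graded algebra of dimension $n+1$ over an uncountable field $k$ of characteristic $p$. Let $x_0,\dots,x_n\in A_1$ be a system of parameters, and let $d\in\DD_n$. For very general $f\in A_d$, the ring $R=A/(f)$ has the following properties.
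\begin{enumerate}
\item There is a constant $C$ such that $\tp\big(R/(\xa)\big)\le|\ba|/2+C$ for all $\ba$.
\item $R_{\ge|\ba|/2}\subseteq(\xa)^*$ for all $\ba$.
\item If $n\ge3$, then $I=(x_0,\dots,x_n)R$ satisfies $c^I(I)=(n+1)/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The algebra $A$ is a finite module over $S=k[x_0,\dots,x_n]$. Since $k$ is uncountable, there is a generic form $g\in S_d$. Apply Lemma \ref{lem-support} to $T=S/(g)$ and $W=A/gA$. With Theorem \ref{thm-lef}, this gives a constant $C$ for which (i) holds when $f=g$. For each $\ba$, the inequality in (i) says that multiplication by $f$ on $A/(\xa)$ is surjective onto one specified degree. This is an open condition on $f\in A_d$, and there are countably many $\ba$. The condition $\dim R=n$ also holds on a nonempty open set, so we may impose it.

(ii) Choose a homogeneous element $c\in R$ of degree greater than $C$ that lies in no minimal prime. Let $z$ be homogeneous of degree at least $|\ba|/2$. Then $\deg(cz^q)>q|\ba|/2+C$. By (i), applied to $q\ba$, we get $cz^q\in(\xa)^{[q]}$ for all $q$.

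(iii) By (i), $I^l\subseteq I^{[q]}$ for $l>\tau q+C$. Hence $c^I(I)\le\tau$. The reverse inequality is \cite[Theorem 4.1]{MZ}. That theorem gives $c^I(I)\ge(n+1)/2$ for any $\m$-primary ideal with at most $n+1$ generators in a local ring of dimension $n\ge3$.
\end{proof}

\end{document}
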